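# Convergence bounds for stochastically monotone Markov chains without coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Khare and Mukherjee [*Ann. Appl. Probab.* **23** (2013) 811–833] that bounds the distance to stationarity of a monotone Markov chain on a partially ordered set in terms of a strictly monotone eigenfunction. No hypothesis is added and no constant is changed. The proof perturbs the eigenfunction by a small multiple of an indicator, which leaves it monotone, and then applies the transition operator. It uses neither Strassen's theorem nor any coupling, and it quotes no outside result. We also rederive the resulting bounds for the Moran, Pólya and Ehrenfest chains, whose monotonicity follows from a single lemma.

*AMS subject classifications:* 60J10, 60E15.
*Key words:* Markov chains, stochastic monotonicity, eigenfunction, partial ordering, total variation.

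## 1. Introduction

Whether a Markov chain serves as a model or as a sampling algorithm, one wants to know how many steps bring it close to equilibrium. For a chain that respects an ordering of its states, a single eigenfunction can answer this question. Khare and Mukherjee [3, Theorem 2.1] showed that a strictly monotone eigenfunction gives explicit upper and lower bounds on the total variation distance from every starting point, provided that any two states have a common upper or lower bound. Reversibility is not required. With this theorem they extended to arbitrary starting points the analysis of several multivariate chains studied by Khare and Zhou [4].

The proof in [3] rests on Strassen's theorem [2, 11], which realizes two stochastically ordered distributions as the laws of two ordered random variables. Even on a finite partially ordered set this is a substantial existence theorem, usually proved by max-flow min-cut or by a separation argument. It is applied at every time step to build an ordered pair of chains, and the eigenfunction then bounds the probability that they have not met. *We show that this whole construction can be dropped: it suffices to apply the definition of monotonicity to two explicit functions.*

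The following example shows the idea. Take the Moran model with $100$ individuals and $5$ species, in which, with probability $0.7$, an offspring is assigned a uniformly random species. Order the count vectors by their first four entries. The transition operator $K$ preserves monotone functions, and $f(x)=x_1+\cdots+x_4-80$ satisfies $Kf=0.993f$ (see Section 3.1). A move up in the ordering raises $f$ by at least $1$. So for *every* set $A$ of states, both functions $f\pm\mathbf 1_A$ are monotone, and therefore so are $0.993^nf\pm K^n(\cdot,A)$. The probability of being in $A$ at time $n$ thus varies between comparable starting states by no more than $0.993^nf$ does. Comparing $x=(0,10,0,10,80)$ and a stationary state with the least state $(0,0,0,0,100)$ gives
$$
\|K^n_x-\pi\|_{\mathrm{TV}}\le(20+80)\,0.993^n,
$$
which is the upper bound found in [3].

Section 2 reviews earlier work and proves the theorem. Section 3, on which that proof does not depend, treats the three families of chains from [3]. Section 4 comments on infinite state spaces.

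## 2. Monotone Markov chains

### 2.1. Background

Let $\mathcal X$ be a finite set with a partial ordering $\preceq$. A function $g:\mathcal X\to\mathbb R$ is *monotone* if $x\preceq y$ implies $g(x)\le g(y)$. A Markov kernel $K$ acts on functions by $Kg(x)=\sum_yK(x,y)g(y)$. As in [3], $K$ is called *monotone* if $Kg$ is monotone whenever $g$ is. We write $K_x^n=K^n(x,\cdot)$ and
$$
\|\mu-\nu\|_{\mathrm{TV}}=\frac12\sum_y|\mu(y)-\nu(y)|=\max_{A\subseteq\mathcal X}\{\mu(A)-\nu(A)\}.
$$

The use of a monotone eigenfunction to bound mixing times goes back to Wilson [12], who combined it with explicit monotone couplings. Diaconis, Khare and Saloff-Coste [1] developed the method for totally ordered spaces, and [3] gave the version proved below. The closest later work is by Salez [10], who identifies the spectral gap of a monotone chain with its optimal curvature. His Lemma 2 gives Wasserstein contraction in the path metric whose edge lengths are the increments of a strictly monotone function. The upper bound below can be deduced from that lemma, but its proof again uses Strassen's theorem, followed by a path coupling argument.

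The device of controlling an arbitrary function by a monotone function with larger increments is borrowed from statistical mechanics. It was used together with the FKG inequality by Lebowitz [5], Lebowitz and Martin-Löf [6] and Newman [8]. Our contribution is to take the eigenfunction as the controlling function and pass the comparison through $K^n$. We have not found this proof of the theorem in the literature.

### 2.2. Convergence of monotone Markov chains: A direct proof

**Theorem 2.1** (Khare and Mukherjee [3]). *Let $K$ be a Markov kernel on a finite partially ordered set $(\mathcal X,\preceq)$, with a stationary distribution $\pi$. Assume the following.*

(a) *$K$ is monotone.*

(b) *Every pair $x,y\in\mathcal X$ has a common lower bound or a common upper bound, denoted by $z(x,y)$.*

(c) *$Kf=\lambda f$, where $0\le\lambda<1$ and*
$$
c_1=\min_{u\preceq v,\ u\ne v}\{f(v)-f(u)\}>0,\qquad c_2=\max_u|f(u)|>0.
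$$

*Then, for every $x\in\mathcal X$ and $n\ge0$, with $Y\sim\pi$,*
$$
\frac{\lambda^n}{2c_2}|f(x)|\ \le\ \|K^n_x-\pi\|_{\mathrm{TV}}\ \le\ \frac{\lambda^n}{c_1}\,\mathrm E\,\bigl|f(Y)+f(x)-2f(z(x,Y))\bigr|.
$$

**Proof.** Fix $A\subseteq\mathcal X$. If $u\preceq v$ and $u\ne v$, then from $u$ to $v$ the function $f$ rises by at least $c_1$, while $c_1\mathbf 1_A$ changes by at most $c_1$. So both functions $f\pm c_1\mathbf 1_A$ are monotone. Applying $K$ to them $n$ times shows that
$$
\lambda^nf\pm c_1K^n(\cdot,A)\quad\text{are both monotone.}\tag{2.1}
$$
Let $y\in\mathcal X$ and $z=z(x,y)$. If $z$ lies below $x$ and $y$, the minus sign and the plus sign in (2.1) give, respectively,
$$
\begin{aligned}
c_1\{K^n(x,A)-K^n(z,A)\}&\le\lambda^n\{f(x)-f(z)\},\\
c_1\{K^n(z,A)-K^n(y,A)\}&\le\lambda^n\{f(y)-f(z)\}.
\end{aligned}
$$
If $z$ lies above $x$ and $y$, the opposite choice of signs gives the same inequalities with both right sides negated. In either case, adding yields
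$$
K^n(x,A)-K^n(y,A)\le\frac{\lambda^n}{c_1}\,|f(x)+f(y)-2f(z(x,y))|.
$$
Averaging over $y\sim\pi$ turns $K^n(y,A)$ into $\pi(A)$. Maximizing over $A$ gives the upper bound.

For the lower bound, stationarity gives $\mathrm Ef(Y)=\lambda\,\mathrm Ef(Y)$, so $\mathrm Ef(Y)=0$. Hence
$$
\lambda^n|f(x)|=\Bigl|\sum_y\{K^n(x,y)-\pi(y)\}f(y)\Bigr|\le2c_2\|K^n_x-\pi\|_{\mathrm{TV}}.\qquad\square
$$

**Remark.** (1) The three sentences that establish (2.1) replace Strassen's theorem, the construction of the coupled chains, the coupling inequality, Markov's inequality and the conditioning argument of [3]. The passage through $z$, the averaging over $\pi$ and the lower bound follow [3].

(2) The statement in [3] has $0<\lambda<1$. We allow $\lambda=0$, with $0^0=1$, so that degenerate parameter values need not be excluded below.

## 3. Applications

All the bounds in this section are due to [3], and only the derivations are shortened. Let $N\ge1$ and $d\ge2$. The state space $\mathcal X_N^d$ consists of the vectors of $d$ nonnegative integers with sum $N$, and $x\preceq y$ means that $x_i\le y_i$ for all $i<d$. The state $\mathbf 0=(0,\dots,0,N)$ lies below every state, so (b) holds with $z=\mathbf 0$. A stationary distribution exists because the space is finite. Since $f\ge f(\mathbf 0)$ and $\mathrm Ef(Y)=0$, the upper bound of Theorem 2.1 becomes
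$$
\|K^n_x-\pi\|_{\mathrm{TV}}\le\frac{\lambda^n}{c_1}\{f(x)-2f(\mathbf 0)\}.\tag{3.1}
$$

To check (a), we list the types of the individuals as a word over $S=\{1,\dots,d\}$. Order $S$ by placing $d$ below all other letters and leaving those mutually incomparable. Order words of equal length position by position.

Let $C(\sigma)$ be the vector of letter counts of a word $\sigma$. The map $C$ preserves order. Conversely, if $x\preceq y$, there are words $\sigma\preceq\tau$ with $C(\sigma)=x$ and $C(\tau)=y$. Indeed, take any $\sigma$ with counts $x$ and, for each $i<d$, change $y_i-x_i$ of its letters $d$ into $i$. This uses $x_d-y_d\le x_d$ letters in all. It is the labeling of [3] in different notation.

A kernel from $S^L$ to $S^{L'}$ is called monotone if it takes monotone functions to monotone functions. This property is preserved by composition, and by mixtures whose weights do not depend on the word.

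**Lemma 3.1.** *The following moves define monotone kernels on words:*

(i) *delete the letters in a specified set of positions;*

(ii) *append a specified letter, or a copy of the letter in a specified position;*

(iii) *change the last letter from $k$ to $j$ with probability $m_{kj}$, where $M=(m_{kj})$ is a stochastic matrix satisfying*
$$
m_{dj}\le m_{kj}\qquad\text{for all } j,k<d.\tag{3.2}
$$

*Moreover, let $Q$ be a monotone kernel on $S^N$ whose counts move according to $K$, in the sense that $Q(g\circ C)=(Kg)\circ C$ for all $g$. Then $K$ is monotone.*

**Proof.** Moves (i) and (ii) are order-preserving maps. For (iii), write a word as $(\rho,k)$, where $k$ is its last letter, and let $g$ be monotone. Then $G(\rho,k)=\sum_jm_{kj}g(\rho,j)$ is monotone in $\rho$. It is also monotone in $k$, because
$$
G(\rho,k)-G(\rho,d)=\sum_{j<d}(m_{kj}-m_{dj})\{g(\rho,j)-g(\rho,d)\}\ge0.
$$
Finally, let $g$ be monotone on $\mathcal X_N^d$, let $x\preceq y$, and choose $\sigma\preceq\tau$ as above. Then $Kg(x)=Q(g\circ C)(\sigma)\le Q(g\circ C)(\tau)=Kg(y)$. $\square$

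### 3.1. The Moran process

In one step, a parent and an individual who will die are chosen independently and uniformly from a population of size $N$. The offspring of a parent of species $k$ has species $j$ with probability $m_{kj}$. We assume that $M$ is irreducible and satisfies (3.2). We also assume that the nonnegative matrix $M^*=(m_{kj}-m_{dj})_{k,j<d}$ has a right eigenvector $(a_1,\dots,a_{d-1})$ with positive entries, and we denote its eigenvalue by $\theta\ge0$.

This is the third of the three alternative conditions in [3]. The other two require $M^*$ to be positive or irreducible. Both imply the third, since by the Perron–Frobenius theorem an irreducible nonnegative matrix has an eigenvector with positive entries.

Put $a_d=0$ and $b=\sum_jm_{dj}a_j$. Irreducibility of $M$ gives $b>0$.

**Proposition 3.1.** *The Moran kernel $K$ is monotone, and $\theta<1$. With $\beta=b/(1-\theta)$, the function $f(x)=a\cdot x-N\beta$ is an eigenfunction of $K$ with eigenvalue $\lambda=1-(1-\theta)/N$.*

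**Proof.** On words, a step appends a copy of a uniformly chosen letter, mutates that copy, and deletes a uniformly chosen one of the first $N$ letters. So $K$ is monotone by Lemma 3.1.

The eigenvector equation and the definition of $b$ say that $(Ma)_k=\theta a_k+b$ for all $k\le d$. If $k$ maximizes $a_k$, then $\theta a_k+b\le a_k$, so $\theta<1$. The expected change of $a\cdot x$ in one step is
$$
\frac{x\cdot Ma-x\cdot a}{N}=b-\frac{1-\theta}{N}\,a\cdot x=-\frac{1-\theta}{N}f(x).\qquad\square
$$

#### 3.1.1. Total variation bounds

Here $c_1=\min_{i<d}a_i$ and $c_2=N\max\{\beta,\ \max_ia_i-\beta\}$. Theorem 2.1 and (3.1) give
$$
\frac{\lambda^n}{2c_2}\,|a\cdot x-N\beta|\le\|K^n_x-\pi\|_{\mathrm{TV}}\le\frac{\lambda^n}{c_1}\,(a\cdot x+N\beta).
$$
In the standard model, $m_{kj}=(1-m)\mathbf 1_{\{k=j\}}+mp_j$, where $0<m\le1$ and $p$ is a positive probability vector. Then $M^*=(1-m)I$, and we may take $a_i=1$ for $i<d$. This gives $\beta=1-p_d$, $\lambda=1-m/N$ and
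$$
\frac{\bigl|\sum_{i<d}x_i-N(1-p_d)\bigr|}{2N\max\{p_d,1-p_d\}}\,\lambda^n
\le\|K^n_x-\pi\|_{\mathrm{TV}}
\le\Bigl\{\sum_{i<d}x_i+N(1-p_d)\Bigr\}\lambda^n.\tag{3.3}
$$

### 3.2. Pólya urn models

There are $N$ balls in $d$ urns, which have weights $\alpha_1,\dots,\alpha_d>0$. Write $|\alpha|=\sum_i\alpha_i$ and $p_i=\alpha_i/|\alpha|$. A *draw* adds a ball to urn $i$ with probability proportional to $\alpha_i$ plus the number of balls currently in that urn. Fix $1\le s\le N$. In the following three chains, the set of removed balls is chosen uniformly.

- The *level* chain makes $s$ draws and then removes $s$ of the original $N$ balls.
- The *up–down* chain makes $s$ draws and then removes $s$ of all $N+s$ balls.
- The *down–up* chain removes $s$ balls and then makes $s$ draws.

**Proposition 3.2.** *All three chains are monotone and have the eigenfunction $f(x)=\sum_{i<d}x_i-N(1-p_d)$. The respective eigenvalues are*
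$$
1+\frac{s}{N+|\alpha|}-\frac sN,\qquad
\frac{1+s/(N+|\alpha|)}{1+s/N},\qquad
\frac{1-s/N}{1-s/(N+|\alpha|)}.
$$

**Proof.** On a word of length $L$, a draw appends the letter $i$ with probability $\alpha_i/(|\alpha|+L)$, and copies each given position with probability $1/(|\alpha|+L)$. These weights do not depend on the word, so Lemma 3.1 gives monotonicity.

Give the letter $k$ the score $\mathbf 1_{\{k\ne d\}}-(1-p_d)$, and let $F$ be the total score of a word. On words of length $N$ we have $F=f\circ C$. A letter with law $p$ has mean score zero, so a draw adds $F/(|\alpha|+L)$ on average. By telescoping, $s$ draws starting from length $L$ multiply the mean of $F$ by $1+s/(|\alpha|+L)$. A uniformly chosen set of $s$ out of $L$ letters carries, on average, the fraction $s/L$ of their total score. Applying these two facts in the order prescribed by each chain gives the eigenvalues. $\square$

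Each eigenvalue lies in $[0,1)$, so (3.3) holds for each chain with the corresponding $\lambda$.

### 3.3. The generalized Ehrenfest urn model

Here a step removes a uniformly chosen set of $s$ balls, where $1\le s\le N$, and returns them to urns chosen independently according to a probability vector $p$.

**Proposition 3.3.** *This chain is monotone, and (3.3) holds with $\lambda=1-s/N$.*

**Proof.** A step is built from moves (i) and (ii) of Lemma 3.1, so the chain is monotone. With scores as in the previous proof, the deletion multiplies the mean total score by $1-s/N$, and the new letters have mean score zero. Thus $Kf=(1-s/N)f$ for $f(x)=\sum_{i<d}x_i-N(1-p_d)$, and Theorem 2.1 applies. $\square$

## 4. Discussion

Since no coupling is constructed, the upper bound needs neither finiteness nor a topology. Let $\mathcal X$ be any measurable space with a partial ordering. Read (a) as a condition on bounded measurable functions, and define $c_1$ as an infimum. Suppose that $f$ is integrable under every $K(x,\cdot)$ and that $y\mapsto f(z(x,y))$ is measurable. By truncation, (a) extends to all monotone functions that are integrable under every $K(x,\cdot)$. The proof of the upper bound then stands as written.

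On a continuous space one usually has $c_1=0$. Suppose instead that $\|K_u-K_v\|_{\mathrm{TV}}\le B\{f(v)-f(u)\}$ whenever $u\preceq v$, for some constant $B>0$. This is a one-step smoothing condition of the kind used in one-shot coupling [7, 9]. The functions $Bf\pm K(\cdot,A)$ are then monotone, and starting the proof from them gives
$$
\|K^{n+1}_x-\pi\|_{\mathrm{TV}}\le B\lambda^n\,\mathrm E\,|f(Y)+f(x)-2f(z(x,Y))|.
$$
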